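\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{ques}[teo]{Question}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hb}{\overline{H}{}}
\newcommand{\hl}{\mathsf{h}}
\newcommand{\pg}[2]{\langle #1 \mid #2 \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{center}
\Large Reduced $\ell^p$-cohomology of amenable linear groups in all degrees.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
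Gromov conjectured that the reduced $\ell^p$-cohomology of an infinite amenable group vanishes in every degree for $1<p<\infty$. This is proved here for groups which are linear in characteristic zero or over a global field, and for elementary amenable groups of type $FP_\infty$. In particular it holds for polycyclic groups. For an arbitrary torsion-free elementary amenable group, it is proved for all but countably many $p$.
\end{abstract}

\section{Introduction}

By a theorem of Cheeger \& Gromov \cite{CG}, the reduced $\ell^2$-cohomology of an infinite amenable group vanishes in every degree. Gromov \cite[\S 8.A]{Gro} conjectured that the same holds for the reduced $\ell^p$-cohomology $\Hb^k(G,\ell^pG)$ whenever $1<p<\infty$. The proof for $p=2$ rests on the von Neumann dimension, which is not available for other exponents.

Most of the literature on this conjecture concerns degree one, where it becomes a question on harmonic functions with gradient in $\ell^p$. In that degree, Tessera \cite{Te} proved it for groups with controlled F{\o}lner sequences, such as polycyclic groups (see also \cite{CT} and \cite{Th}). Gournay proved it for Liouville groups \cite{Go1} and for metabelian groups \cite{Go2}. In higher degrees, the general result I am aware of is due to Gromov \cite{Gro} and Kappos \cite{Ka}. It requires an infinite centre, or infinitely many finite conjugacy classes, and so it covers groups of polynomial growth.

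The results of this paper hold in all degrees. Groups are always countable and discrete. Degree $0$ is left out, since the cohomology of any infinite group vanishes there.

\begin{teo}[see Corollaries \ref{cglobal} and \ref{clinear}]\label{teo1}
Let $G$ be an amenable subgroup of $GL_n(K)$, where $K$ is a field of characteristic zero or a global field. Then $\Hb^k(G,\ell^pG)=0$ for all $k\geq 1$ and all $1<p<\infty$.
\end{teo}

The same conclusion is obtained for metabelian groups whose derived subgroup is not a torsion group (Theorem \ref{tnilab}), and for free soluble groups (Corollary \ref{cwreath}).

Classically, $\ell^p$-cohomology is defined for groups acting properly and cocompactly on a contractible complex. Such groups are of type $FP_\infty$. In that setting, the next theorem settles the conjecture for all elementary amenable groups.

\begin{teo}[see Theorem \ref{trank} and Corollary \ref{cfp}]\label{teo2}
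Let $G$ be an amenable group with a non-trivial normal subgroup which is torsion-free Abelian of finite rank. Then $\Hb^k(G,\ell^pG)=0$ for all $k\geq1$ and all $1<p<\infty$.

Consequently, this vanishing holds for every elementary amenable group of type $FP_\infty$, and in particular for every polycyclic group.
\end{teo}

Reduction cannot be omitted: Gol'dshtein \& Troyanov \cite{GT} showed that the unreduced cohomology of SOL is non-zero in degree $2$. Semi-direct products $\rr^n\rtimes\rr$ were studied by Pansu \cite{Pa} by means of contracting flows, and no novelty is claimed for lattices in SOL.

Without linearity or finiteness conditions, one still gets the following.

\begin{teo}[see Theorem \ref{tea}]\label{teo3}
Let $G$ be a torsion-free elementary amenable group. For all but countably many $p\in\,]1,\infty[$, one has $\Hb^k(G,\ell^pG)=0$ for all $k\geq1$.
\end{teo}

The conjecture for arbitrary amenable groups is not settled here, and I do not know whether exceptional exponents occur in Theorem \ref{teo3}.

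There are two mechanisms in the proofs. The first refines the argument of Gromov and Kappos, in which a central element moves a cycle to infinity without changing its class. An Abelian normal subgroup with algebraic eigenvalues provides, for each of finitely many places of a global field, maps which behave like central translations on a half-space of $G$. By the product formula these half-spaces cover $G$, and a cycle can be removed from them one at a time. Local fields were used in degree one by Shalom \cite{Sh} and in \cite{Te,CT}.

The second mechanism deals with transcendental eigenvalues. A cycle is cut along a set which has large codimension in the direction of a nilpotent normal subgroup, and the resulting boundary is transported to infinity at small cost. This is a higher-dimensional form of the transport patterns of \cite{Go2}. The cuts are defined by valuations, a tool familiar from the work of Bieri \& Strebel \cite{BS} on metabelian groups.

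\S\ref{sprel} contains the dual characterisation of vanishing, some reductions, and the transport estimate. The first mechanism is developed in \S\ref{ssslide}, which proves Theorem \ref{teo2}. The second is developed in \S\ref{sscut}, which completes the proof of Theorem \ref{teo1}. Theorem \ref{teo3} is proved in \S\ref{ssea}, and \S\ref{sques} lists some questions.

\section{Reduced $\ell^p$-cohomology and transport of cycles}\label{sprel}

\subsection{Cycles and cocycles}

Throughout, functions are real-valued, $1<p<\infty$, and $q$ is the H\"older conjugate of $p$. Constants denoted by $C$ may change from line to line.

A $k$-simplex is an element $(g_0,\dots,g_k)$ of $G^{k+1}$, and the $g_i$ are its vertices. A \textbf{scale} is a finite symmetric set $F\subset G$ containing $1$. A simplex has scale $F$ if all the $g_i^{-1}g_j$ lie in $F$. An \textbf{$\ell^q$-chain} is an $\ell^q$ function on $G^{k+1}$ supported on the simplices of some scale. An \textbf{$\ell^p$-cochain} is a function on $G^{k+1}$ whose restriction to the simplices of each scale is in $\ell^p$. The boundary
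\[
\del(g_0,\dots,g_k)=\sum_i(-1)^i(g_0,\dots,\widehat{g_i},\dots,g_k)
\]
is a bounded operator at each scale. The coboundary is its adjoint for the pairing $\pg{\omega}{\eta}=\sum_\sigma\omega(\sigma)\eta(\sigma)$.

The $\ell^p$-norms at the various scales make the cochains into a Fr\'echet space, whose dual is the space of $\ell^q$-chains. Sending $\omega$ to $\sigma\mapsto(g\mapsto\omega(g\sigma))$ identifies this complex with the standard complex of $G$ with coefficients in $\ell^pG$. Thus $\Hb^k(G,\ell^pG)$ is the space of cocycles modulo the closure of the coboundaries. It is an invariant of quasi-isometry. If $G$ acts freely and cocompactly on a contractible simplicial complex, it is the reduced $\ell^p$-cohomology of that complex. See Bourdon \& R\'emy \cite[\S 3]{BR} for these facts and their history.

\begin{lem}\label{ldual}
An $\ell^p$-cocycle $\omega$ is trivial in reduced cohomology if and only if $\pg{\omega}{\eta}=0$ for every $\ell^q$-cycle $\eta$.
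\end{lem}
\begin{proof}
A chain annihilates all coboundaries exactly when it is a cycle. Apply the Hahn--Banach theorem.
\end{proof}

From now on, ``$G$ has $\V$'' means that $\Hb^k(G,\ell^pG)=0$ for all $k\geq1$ and all $1<p<\infty$.

A map $f:G\to G$ acts on simplices vertex by vertex; denote this action by $f_*$. The prism operator
\[
P_f(g_0,\dots,g_k)=\sum_i(-1)^i\big(g_0,\dots,g_i,f(g_i),\dots,f(g_k)\big)
\]
satisfies
\begin{equation}\label{eprism}
f_*\eta-\eta=\del P_f\eta+P_f\del\eta .
\end{equation}
Suppose $\eta$ is an $\ell^q$-chain and $g^{-1}f(g)$ takes finitely many values on the vertices of its support. Then $f_*\eta$, $P_f\eta$ and $P_f\del\eta$ are $\ell^q$-chains, and \eqref{eprism} holds for $\eta$.

\subsection{Some reductions}

\begin{lem}\label{lred}
$G$ has $\V$ in each of the following cases:
\begin{itemize}
\item[(a)] a subgroup of finite index has $\V$ (for instance, $G$ is finite);
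\item[(b)] every finite subset of $G$ lies in a subgroup which has $\V$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), choose a map $f$ from $G$ to the subgroup such that $g^{-1}f(g)$ takes finitely many values. By \eqref{eprism}, any cycle is homologous to a cycle on the subgroup, and Lemma \ref{ldual} applies.

For (b), let $\eta$ be a cycle of scale $F$ and let $\Gamma\supset F$ have $\V$. Then $\eta$ is the sum of its restrictions to the cosets $g\Gamma$, and each restriction is a cycle. The restriction of a cocycle $\omega$ to $g\Gamma$ is a cocycle, so each coset contributes $0$ to $\pg{\omega}{\eta}$.
\end{proof}

It will be useful to treat sequences of chains at once. Let $X=\nn\times G$, with $G$ acting on the right, and write $(f*\mu)(x)=\sum_g f(xg^{-1})\mu(g)$. Then $\ell^qX$ is a right $G$-module, with $f\cdot g=f*\delta_g$. For a submodule $M\subset\ell^qX$, the homology $H_k(G,M)$ is computed by the complex $M\otimes_G\rr[G^{k+1}]$. An element of this complex is the same as a sequence $(\eta_m)_{m\in\nn}$ of chains \emph{of a common scale} whose \textbf{coefficients} $(m,g)\mapsto\eta_m(g\sigma)$, $\sigma\in G^{k+1}$, all lie in $M$.

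The next lemma is a standard use of a spectral sequence.

\begin{lem}\label{lss}
Let $N\lhd G$ and let $M^0\to M^1\to\dots\to M^{k+1}$ be maps of $G$-modules. Assume each of them induces $0$ on $H_j(N,\cdot)$ for all $j\leq k$. Then their composition induces $0$ on $H_j(G,\cdot)$ for all $j\leq k$.
\end{lem}
\begin{proof}
The Hochschild--Serre spectral sequence $E^2_{ab}=H_a(G/N,H_b(N,\cdot))$ is natural in the module. Each map vanishes on $E^2_{ab}$ for $b\leq k$, hence on $E^\infty_{ab}$. So it lowers the filtration of $H_j(G,\cdot)$ by one step, and this filtration has $j+1\leq k+1$ steps.
\end{proof}

\subsection{Transport along nilpotent subgroups}\label{sstra}

Let $H<G$ be finitely generated, torsion-free and nilpotent of class at most $c$. Fix a finite symmetric generating set of $H$. For an integer $r\geq1$, let $B_r$ be the ball of radius $r$ in $H$ and let $\beta_r$ be the uniform probability measure on $B_r$. By the theorem of Bass and Guivarc'h (see \cite{Ba}), $|B_r|$ is comparable to $r^\gamma$, where $\gamma=\sum_i i\,r_i$ and $r_i$ is the rank of the $i$-th lower central factor. It follows that $\beta_{r'}*\beta_r\leq C\beta_{r+r'}$.

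For $s\geq0$, let $M_s(H)$ be the space of those $f\in\ell^qX$ for which
\[
\|f\|_{(s)}:=\sup_{r\geq1}\ r^s\,\big\|\,|f|*\beta_r\big\|_q<\infty .
\]
It is a Banach space and an $H$-module, and $M_0(H)=\ell^qX$. The convolution inequality gives, for any function $a$ on $H$ and any $\kappa\geq0$,
\begin{equation}\label{egain}
|a|\leq\beta_{r'}\quad\Longrightarrow\quad\|f*a\|_{(s)}\leq C\,(r')^{-\kappa}\,\|f\|_{(s+\kappa)} .
\end{equation}

The following lemma is related to the vanishing theorem of Pansu \& Rumin \cite{PR} for the $\ell^{q,p}$-cohomology of Carnot groups. The loss $jc+2$ is not sharp. What matters is that it does not depend on the rank of $H$.

\begin{lem}\label{lnil}
For $j\geq0$ and $s\geq0$, the map $H_j(H,M_{s+jc+2}(H))\to H_j(H,M_s(H))$ is zero.
\end{lem}
\begin{proof}
Embed $H$ as a cocompact lattice in its Mal'cev completion $L$, and give $L$ a left-invariant Riemannian metric. Since $L$ is contractible, there is an $H$-equivariant augmentation-preserving chain map $\Sigma$ from $\rr[H^{\bullet+1}]$ to the smooth singular chains of $L$.

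A map in the other direction is given by Whitney forms. Take a smooth compactly supported $\varphi\geq0$ on $L$ whose left translates $\varphi_h$, $h\in H$, sum to $1$. For a smooth $j$-chain $\psi$, put
\[
(W\psi)(h_0,\dots,h_j)=\int_\psi\varphi_{h_0}\,d\varphi_{h_1}\wedge\dots\wedge d\varphi_{h_j}.
\]
Since $\sum_h\varphi_h=1$ and $\sum_hd\varphi_h=0$, Stokes' formula shows that $W$ is a chain map. It is equivariant and augmentation-preserving, and its image has a fixed scale $F_0$.

For $y\in H$, let $R_y$ be the right translation by $y$ on $L$, and set $T_y=W(R_y)_*\Sigma$. For each generator $u$, choose a smooth arc $\alpha_u:[0,1]\to L$ from $1$ to $u$. The homotopy $(x,t)\mapsto xy\alpha_u(t)$ commutes with left translations. Composing its prism operator with $\Sigma$ and $W$ gives an equivariant operator $J_{y,u}$ such that
\[
\del J_{y,u}+J_{y,u}\del=T_{yu}-T_y .
\]

Fix $\sigma\in H^{j+1}$. The main estimate is that, for some $C$ depending on $\sigma$ and for all $r\geq1$,
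\begin{equation}\label{eker}
\sum_{y\in B_r}\big|(J_{y,u}\sigma)(h_0,\dots,h_{j+1})\big|\leq C\,r^{jc}\,\mathbf{1}_{B_{Cr}}(h_0).
\end{equation}
Indeed, $\Sigma\sigma$ is a finite combination of smooth simplices $\psi:\Delta^j\to L$. Each contributes the integral over $\Delta^j\times[0,1]$ of the pull-back of a uniformly bounded form under $(z,t)\mapsto\psi(z)y\alpha_u(t)$. In a left-invariant frame, the derivative of this map in $t$ is bounded. Its $j$ derivatives in $z$ are images of bounded vectors under $\Ad(y\alpha_u(t))^{-1}$. For each generator $u'$, the operator $\Ad(u')-1$ moves the lower central series of the Lie algebra one step down, so $\|\Ad(y)^{-1}\|\leq Cr^c$. The integrand is therefore at most $Cr^{jc}$.

For fixed $(z,t)$, the integrand vanishes unless $y\in\psi(z)^{-1}h_0U$, where $U=(\supp\varphi)\,\alpha_u([0,1])^{-1}$ is compact. At most $|H\cap U^{-1}U|$ elements $y\in H$ satisfy this condition. If one of them lies in $B_r$, then $h_0$ is at Riemannian distance at most $Cr$ from $1$, so $h_0\in B_{Cr}$. This proves \eqref{eker}. The same argument gives the same bound with $T_y$ in place of $J_{y,u}$.

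Next, average these operators. Let $\mu_0=\delta_1$ and $\mu_{i+1}=\mu_i*\beta_{2^i}$. Then $\mu_i$ is supported in $B_{2^i}$ and $\|\mu_i\|_\infty\leq C/|B_{2^i}|$. Fix a geodesic word for each element of $H$. Consider the path which starts at a $\mu_i$-random point and reads the word of an independent $\beta_{2^i}$-random element. Let $\tau_i(y,u)$ be the expected number of its steps from $y$ to $yu$. This is a transport pattern from $\mu_i$ to $\mu_{i+1}$. It is at most $2^i\|\mu_i\|_\infty$, and it vanishes for $y\notin B_{2^{i+1}}$. Put
\[
\overline T_i=\sum_y\mu_i(y)T_y,\qquad\overline J_i=\sum_{y,u}\tau_i(y,u)J_{y,u},
\]
so that $\del\overline J_i+\overline J_i\del=\overline T_{i+1}-\overline T_i$. By \eqref{eker}, the coefficients of $\overline T_i\sigma$ and $\overline J_i\sigma$ are functions on $H$ bounded in absolute value by $C2^{i(jc+1)}\beta_{C2^i}$.

Now let $\theta=\sum_\sigma f_\sigma\otimes\sigma$ (a finite sum) be a $j$-cycle with $f_\sigma\in M_{s+jc+2}(H)$. The chains $\overline T_i\theta$ and $\overline J_i\theta$ have scale $F_0$. By \eqref{egain}, their coefficients have norm at most $C2^{-i}$ in $M_s(H)$. Hence $\zeta=\sum_i\overline J_i\theta$ converges to a chain with coefficients in $M_s(H)$, and $\del\zeta=-\overline T_0\theta$. Finally, $\overline T_0$ is an augmentation-preserving endomorphism of a free resolution, so it is equivariantly homotopic to the identity. Thus $\theta$ is homologous to $\overline T_0\theta$, which is a boundary.
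\end{proof}

Let now $N\lhd G$ be torsion-free and nilpotent of class at most $c$, but not necessarily finitely generated. Define
\[
M_s=\bigcup_H M_s(H),
\]
where $H$ runs over the finitely generated subgroups of $N$.

This union is directed. Indeed, let $H<H'$, and mark the balls and measures of $H'$ with primes. Then $B_r\subset B'_{mr}$ for some $m$, whence $\beta'_r\leq C\,\beta_r*\beta'_{(m+1)r}$ and $M_s(H)\subset M_s(H')$. Taking $H=H'$ shows that the generating set is irrelevant. Moreover $M_s(H)\cdot g=M_s(g^{-1}Hg)$, so $M_s$ is a $G$-module.

\begin{prop}\label{pfill}
Let $\kappa=(k+1)(kc+2)$. For $j\leq k$ and $s\geq0$, the map $H_j(G,M_{s+\kappa})\to H_j(G,M_s)$ is zero.
\end{prop}
\begin{proof}
A cycle of $N$ with coefficients in $M_{s+kc+2}$ involves finitely many elements of $N$ and finitely many coefficients. It is therefore a cycle of some finitely generated $H<N$, with coefficients in $M_{s+kc+2}(H)$. By Lemma \ref{lnil}, the map $H_j(N,M_{s+kc+2})\to H_j(N,M_s)$ is zero for all $j\leq k$ and $s\geq0$. Conclude by Lemma \ref{lss}.
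\end{proof}

\section{Applications to Gromov's conjecture}

Three classical facts on linear groups will be used (see \cite{Ti} and \cite{We}). A finitely generated amenable linear group is virtually soluble (Tits). A soluble linear group has a subgroup of finite index which is triangularisable over the algebraic closure (Mal'cev). A finitely generated linear group is residually finite (Mal'cev).

\subsection{Half-spaces and the product formula}\label{ssslide}

\begin{lem}\label{lslide}
Let $\pi_1,\dots,\pi_r:G\to\rr$ be homomorphisms with $\sum_i\pi_i=0$, where $r\geq1$. Assume that, for each $i$, there is a sequence of bijections $f_n:G\to G$ with $\pi_j\circ f_n=\pi_j$ for all $j$, such that
\begin{itemize}
\item[(a)] for each $u\in G$, the set $\{f_n(g)^{-1}f_n(gu)\mid g\in G,\ n\in\nn\}$ is finite;
\item[(b)] for each $g\in G$, the sequence $f_n(g)$ eventually leaves every finite set;
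\item[(c)] for each $n$ and each $C$, the set $\{g^{-1}f_n(g)\mid\pi_i(g)\geq-C\}$ is finite.
\end{itemize}
Then $G$ has $\V$.
\end{lem}
\begin{proof}
Let $\omega$ be an $\ell^p$-cocycle and put $U_i=\{g\mid\pi_j(g)<0\text{ for all }j\leq i\}$. Then $U_0=G$ and $U_r=\emptyset$. The claim is that $\omega$ annihilates every $\ell^q$-cycle whose vertices lie in $U_i$. This is trivial for $i=r$, and for $i=0$ it gives the lemma.

Assume the claim for some $i\geq1$. Let $f_n$ be the maps associated with $i$, and let $\eta$ be a cycle with vertices in $U_{i-1}$. Write $\eta=\eta'+\eta''$, where $\eta''$ is the restriction of $\eta$ to the simplices having all their vertices in $U_i$. Every simplex of $\eta'$ has a vertex where $\pi_i\geq0$. As $\eta$ has a finite scale, $\pi_i$ is bounded below on all the vertices of $\eta'$. By (c), identity \eqref{eprism} applies to $\eta'$ and gives
\[
(f_n)_*\eta-\eta-\del P_{f_n}\eta'=(f_n)_*\eta''-\eta''+P_{f_n}\del\eta' .
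\]
The left-hand side is an $\ell^q$-cycle. The right-hand side has its vertices in $U_i$, because $\del\eta'=-\del\eta''$ and $f_n$ preserves $U_i$. Hence
\[
\pg{\omega}{\eta}=\pg{\omega}{(f_n)_*\eta}\qquad\text{for all }n.
\]
By (a), the chains $(f_n)_*\eta$ have a common scale. Since $(f_n)_*$ is isometric, (b) and approximation of $\eta$ by finitely supported chains show that they tend weakly to $0$ in $\ell^q$. Thus $\pg{\omega}{\eta}=0$.
\end{proof}

Take $r=1$, $\pi_1=0$ and $f_n(g)=gz_n$, where the $z_n$ are distinct central elements. This recovers the result of Gromov and Kappos that a group with infinite centre has $\V$. In particular, Abelian groups have $\V$.

The next proposition does not require amenability.

\begin{prop}\label{pglobal}
Let $G$ be finitely generated, let $K$ be a global field and let $\rho:G\to K^*$ be a homomorphism. Assume that a normal subgroup $A$ of $G$ is identified with an infinite additive subgroup of $K$, in such a way that $gag^{-1}=\rho(g)a$. Then $G$ has $\V$.
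\end{prop}
\begin{proof}
Note that $A\subset\ker\rho$. If $\rho(G)$ is finite, then $\ker\rho$ has finite index and infinite centre, so $G$ has $\V$.

Otherwise, let $R$ be the subring generated by $\rho(G)$. Replace $A$ by $Ra_0\cong R$, for some $a_0\neq0$ in $A$. Replace $K$ by the fraction field of $R$, which is again a global field. Let $S$ consist of the Archimedean places of $K$ and of the places $v$ for which $|\rho(\cdot)|_v$ is not constant. This set is finite and non-empty.

The integral closure of $R$ is the intersection of the valuation rings containing $R$, so it is the ring $\mathcal O_S$ of $S$-integers. As $R$ is a finitely generated domain, $\mathcal O_S$ is a finite $R$-module. Hence $R$ contains a non-zero ideal of $\mathcal O_S$, and so has finite index in it. Consequently $A=R$ is, like $\mathcal O_S$, a cocompact lattice in $K_S=\prod_{v\in S}K_v$.

Choose a compact set $D\subset K_S$ and a map $w\mapsto[w]$ from $K_S$ to $A$ with $w-[w]\in D$. For $w\in K_S$, define
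\[
f_w(g)=g\,[\rho(g)^{-1}w].
\]
On each fibre of $\rho$, this is the right multiplication by an element of $A$. So $f_w$ is a bijection which preserves $\rho$. With the normalised absolute values, the homomorphisms $\pi_v=\log|\rho(\cdot)|_v$, $v\in S$, sum to $0$ by the product formula.

Fix $v\in S$ and take a sequence $w_n$ in the factor $K_v$ of $K_S$ with $|w_n|_v\to\infty$. It remains to check the conditions of Lemma \ref{lslide} for the maps $f_{w_n}$. Writing $x=\rho(g)^{-1}w$, one has
\[
f_w(g)^{-1}f_w(gu)=u\,a,\qquad\text{where }a=[\rho(u)^{-1}x]-\rho(u)^{-1}[x].
\]
The element $a$ lies in the finite set $A\cap(\rho(u)^{-1}D-D)$, which gives (a). Condition (b) holds because $\rho(g)^{-1}w_n\to\infty$. Lastly, if $\pi_v(g)\geq-C$, then $|\rho(g)^{-1}w_n|_v\leq e^C|w_n|_v$, and the other coordinates of $\rho(g)^{-1}w_n$ vanish. So $[\rho(g)^{-1}w_n]$ stays in a bounded, hence finite, subset of $A$. This is (c).
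\end{proof}

\begin{teo}\label{trank}
An amenable group with a non-trivial normal subgroup $A$ which is torsion-free Abelian of finite rank has $\V$.
\end{teo}
\begin{proof}
Apply Lemma \ref{lred}(b) to the finitely generated subgroups which meet $A$ non-trivially. So $G$ may be assumed finitely generated. Its image in $GL(A\otimes\qq)$ is virtually triangularisable. After passing to a subgroup of finite index containing $A$, the derived subgroup $[G,G]$ acts unipotently.

Let $E\subset A\otimes\qq$ be an irreducible $\qq G$-submodule. The vectors of $E$ fixed by $[G,G]$ form a non-zero submodule, so $[G,G]$ acts trivially on $E$. The image of $\qq G$ in $\mathrm{End}(E)$ is then commutative and acts irreducibly. So it is a number field $K$, and $E\cong K$. Apply Proposition \ref{pglobal} to $A\cap E$.
\end{proof}

\begin{cor}\label{cfp}
Every elementary amenable group of type $FP_\infty$ has $\V$.
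\end{cor}
\begin{proof}
By work of Kropholler (see \cite{Kr} and \cite{KMN}), such a group has a subgroup of finite index which is torsion-free and soluble of finite Hirsch length. If this subgroup is non-trivial, apply Theorem \ref{trank} to the last non-trivial term of its derived series. Conclude by Lemma \ref{lred}(a).
\end{proof}

\begin{cor}\label{cglobal}
Every amenable group which is linear over a global field has $\V$.
\end{cor}
\begin{proof}
By Lemma \ref{lred}, and after a finite extension of the field $K$, one may assume that $G$ is finitely generated and upper triangular. The unitriangular group has a series $U_0\supset U_1\supset\dots\supset U_m=\{1\}$ of normal subgroups of the triangular group, obtained by setting one entry to zero at a time. Each $U_j/U_{j+1}$ is a copy of $K$ on which the triangular group acts by a character.

By residual finiteness, one may pass to a subgroup of finite index for which every $G\cap U_j$ is infinite or trivial. If they are all trivial, $G$ is Abelian. Otherwise the last non-trivial one satisfies the hypothesis of Proposition \ref{pglobal}.
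\end{proof}

\subsection{Thin cuts and transcendental eigenvalues}\label{sscut}

When an eigenvalue is transcendental over $\qq$, there is no lattice as in the proof of Proposition \ref{pglobal}. Instead, the group contains nilpotent subgroups of arbitrarily large rank, so that \S\ref{sstra} can be used.

Fix a torsion-free nilpotent subgroup $N\lhd G$. Consider the following condition on a set $Y\subset X=\nn\times G$:
\begin{itemize}
\item[$(*)$] For each $D\in\nn$, there is a subgroup $H<N$, with a finite generating set, having the following property. For every $x\in X$ with $Y\cap xH\neq\emptyset$, some homomorphism from $H$ to an Abelian group is constant on $\{h\in H\mid xh\in Y\}$ and sends $D$ of the generators to $\zz$-independent elements.
\end{itemize}
Call a subset of $X$ \textbf{thin} if it is contained in a finite union of sets satisfying $(*)$.

\begin{lem}\label{lthin}
Let $Y$ be thin and let $F\subset G$ be finite. Any $f\in\ell^qX$ supported in $YF$ belongs to $M_s$ for every $s$.
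\end{lem}
\begin{proof}
As $M_s$ is a $G$-module, one may assume that $F=\{1\}$ and that $Y$ satisfies $(*)$. Take $D\geq ps$ and the corresponding $H$. Given $x$, let $E=\{h\in B_r\mid xh\in Y\}$. If $E$ is non-empty, let $n_1,\dots,n_D$ be the generators given by $(*)$. The sets $En_1^{e_1}\cdots n_D^{e_D}$, $0\leq e_i<r$, are disjoint and lie in $B_{(D+1)r}$. Hence $|E|\leq Cr^{-D}|B_r|$ uniformly in $x$, that is, $\mathbf 1_Y*\beta_r\leq Cr^{-D}$. By H\"older's inequality,
\[
|f|*\beta_r\leq(|f|^q*\beta_r)^{1/q}\,(\mathbf 1_Y*\beta_r)^{1/p}.
\]
Thus $\||f|*\beta_r\|_q\leq Cr^{-D/p}\|f\|_q$.
\end{proof}

\begin{prop}\label{pcut}
Assume that $G$ is an increasing union of sets $\Omega_m$ such that
\begin{itemize}
\item[(a)] each set $\{m\}\times\Omega_m$ is thin;
\item[(b)] for each scale $F$, the set $Y_F=\{(m,g)\mid g\in\Omega_m,\ gF\not\subset\Omega_m\}$ is thin.
\end{itemize}
Then $G$ has $\V$.
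\end{prop}
\begin{proof}
Let $\omega$ be an $\ell^p$-cocycle and let $\eta$ be an $\ell^q$-cycle of scale $F$, both of degree $k\geq1$. Let $\eta_m$ be the restriction of $\eta$ to the simplices whose first vertex lies in $\Omega_m$. Then $\eta_m\to\eta$ and $\del\eta_m\to0$ in $\ell^q$. Choose an infinite set $I\subset\nn$ with $\sum_{m\in I}\|\del\eta_m\|_q^q<\infty$. Put $\theta_m=\del\eta_m$ for $m\in I$, and $\theta_m=0$ otherwise.

Suppose $\theta_m(\sigma)\neq0$. Since $\del\eta=0$, the simplex $\sigma$ is a face of a simplex of scale $F$ having one vertex in $\Omega_m$ and another outside. So the coefficients of the cycle $\theta=(\theta_m)$ are supported in $Y_FF$. By Lemma \ref{lthin} they lie in $M_{2\kappa}$, with $\kappa$ as in Proposition \ref{pfill}. That proposition gives $\theta=\del\zeta$, where $\zeta=(\zeta_m)$ has coefficients in $M_\kappa$. In particular, the $\zeta_m$ have a common scale and $\|\zeta_m\|_q\to0$.

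For $m\in I$, the chain $\eta_m-\zeta_m$ is a cycle. Place it on the $m$-th copy of $G$ in $X$. Its coefficients lie in $M_\kappa$: for $\eta_m$ this follows from (a), and for $\zeta_m$ from the fact that $M_\kappa$ is stable under restriction to subsets. By Proposition \ref{pfill} again, it is the boundary of an $\ell^q$-chain. Therefore
\[
\pg{\omega}{\eta}=\lim_{m\in I}\pg{\omega}{\eta_m-\zeta_m}=0.\qedhere
\]
\end{proof}

\begin{teo}\label{tnilab}
Let $N_0\lhd G$ with $G/N_0$ Abelian. Assume that $N_0$ is torsion-free nilpotent, or that $N_0$ is Abelian and not a torsion group. Then $G$ has $\V$.
\end{teo}
\begin{proof}
By Lemma \ref{lred}(b), assume that $G$ is finitely generated. Since Abelian groups have $\V$, assume also that $N_0\neq\{1\}$. The group $Q=G/N_0$ is finitely presented, so $N_0/[N_0,N_0]$ is a finitely generated module over the Noetherian ring $\zz Q$.

In the first case, put $N=N_0$. In the second case, the torsion subgroup of $N_0$ is a finitely generated module, so it has a finite exponent $e$; put $N=eN_0$. In both cases $N$ is normal, non-trivial, torsion-free and nilpotent.

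Let $E=(N_0/[N_0,N_0])\otimes\qq$. Suppose $E$ is finite-dimensional. The lower central factors of $N$ are quotients of tensor powers of its Abelianisation, so they have finite torsion-free rank. Then Theorem \ref{trank} applies to the centre of $N$. Assume from now on that $E$ is infinite-dimensional.

\emph{An affine action.} By the Nullstellensatz, the support of the $\qq Q$-module $E$ contains a prime $\mathfrak p$ which is not maximal. Let $K$ be the fraction field of $\qq Q/\mathfrak p$ and let $\rho:G\to K^*$ be the natural homomorphism. As $\mathfrak p$ is not maximal, $\rho(t)$ is transcendental over $\qq$ for some $t\in G$. By Nakayama's lemma, $E\otimes_{\qq Q}K\neq0$. So there is a non-zero homomorphism $\lambda:N_0\to K$ with $\lambda(gng^{-1})=\rho(g)\lambda(n)$.

Put $b(g)=\lambda(tgt^{-1}g^{-1})$. Then
\[
b(gh)=b(g)+\rho(g)b(h),\qquad\text{and}\qquad b(n)=(\rho(t)-1)\lambda(n)\ \text{ for }n\in N_0 .
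\]
In particular, $b$ restricts to a non-zero homomorphism on $N$.

Complete $\rho(t)$ to a transcendence basis of $K$, and let $K_0$ be the field generated by the other elements of this basis. Then $K$ is a function field in one variable over $K_0$. Its discrete valuations $v$ which are trivial on $K_0$ satisfy the product formula $\sum_v\deg(v)\,v(x)=0$ for $x\neq0$. Let $S$ be the set of those $v$ for which $v\circ\rho\not\equiv0$. It is finite because $G$ is finitely generated, and non-empty because $\rho(t)$ has a pole. As usual, $v(0)=+\infty$.

\emph{Thin sets.} For $v\in S$ and a constant $C$, let
\[
Z_{v,C}=\{g\in G\mid v(b(g))\geq v(\rho(g))-C\}.
\]
Then $\nn\times Z_{v,C}$ satisfies $(*)$. Indeed, by conjugating an element of $N$ on which $b$ is non-zero, one finds $n_1,\dots,n_D\in N$ such that the $v(b(n_i))$ are distinct and less than $-C$. Let $H$ be the subgroup they generate. Since $v$ is trivial on $\qq^*$, the $b(n_i)$ are independent, and every non-zero element of $b(H)$ has valuation less than $-C$. For $h\in H$, the condition $gh\in Z_{v,C}$ reads
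\[
v\big(\rho(g)^{-1}b(g)+b(h)\big)\geq-C .
\]
If it holds for $h$ and $h'$, then $v(b(h)-b(h'))\geq-C$, so $b(h)=b(h')$. Thus $b|_H$ is the required homomorphism.

\emph{The cuts.} The sets
\[
\Omega_m=\{g\in G\mid v(\rho(g))\geq-m\text{ and }v(b(g))\geq-m\text{ for all }v\in S\}
\]
increase and exhaust $G$. By the product formula, each $v\circ\rho$ is also bounded above on $\Omega_m$. So $\Omega_m\subset Z_{v,C}$ for any $v\in S$ and some $C$ depending on $m$. This gives condition (a) of Proposition \ref{pcut}.

For (b), choose $C$ such that $v(\rho(u))\geq-C$ and $v(b(u))\geq-C$ for all $u\in F$ and $v\in S$. Let $g\in\Omega_m$. If $v(\rho(g))\geq C-m$ for all $v\in S$, the cocycle identity gives $gF\subset\Omega_m$. So when $gF\not\subset\Omega_m$, some $v\in S$ satisfies
\[
v(\rho(g))-C<-m\leq v(b(g)).
\]
Hence $Y_F\subset\bigcup_{v\in S}\nn\times Z_{v,C}$, and $Y_F$ is thin.
\end{proof}

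\begin{cor}\label{clinear}
Every amenable group which is linear over a field of characteristic zero has $\V$.
\end{cor}
\begin{proof}
By Lemma \ref{lred}, assume that the group is finitely generated and triangular. Its unipotent elements form a torsion-free nilpotent normal subgroup with Abelian quotient.
\end{proof}

Proposition \ref{pcut} also applies to groups which are not linear, or not amenable.

\begin{cor}\label{cwreath}
Let $Q$ be infinite. Let $G<\zz^d\wr Q$ be a finitely generated subgroup which projects onto $Q$ with a non-trivial kernel $N$. Then $G$ has $\V$. In particular, free soluble groups have $\V$.
\end{cor}
\begin{proof}
In a Cayley graph of $Q$, let $E_m$ be the union of the ball of radius $m$ and of the finite components of its complement. Let $\Omega_m$ be the set of $(\phi,x)\in G$ such that $x\in E_m$ and $\supp\phi\subset E_m$. For an integer $C$, let $Y^C$ be the set of $(m,(\phi,x))$ such that $(\phi,x)\in\Omega_m$ and $x$ is at distance at most $C$ from $Q\setminus E_m$. Each set in conditions (a) and (b) of Proposition \ref{pcut} lies in some $Y^C$. So it suffices to check $(*)$ for $Y^C$.

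The kernel $N$ is invariant under translation by $Q$. Choose $n\in N$ with $n(1)\neq0$, supported in the ball of radius $l$. Let $H$ be generated by the translates $y\cdot n$ with $|y|\leq C+D(l+1)$. Suppose $x$ is at distance at most $C$ from $Q\setminus E_m$. All components of that set are infinite, so there are $y_1,\dots,y_D$ with $xy_i\notin E_m$ and $|y_i|=C+i(l+1)$. The homomorphism $h\mapsto(h(y_1),\dots,h(y_D))$ is constant on $\{h\in H\mid(\phi,x)h\in\Omega_m\}$. It sends the $y_i\cdot n$ to independent elements. This proves $(*)$.

By the Magnus embedding, every non-Abelian free soluble group of finite rank is of the above form. Lemma \ref{lred}(b) covers infinite rank.
\end{proof}

\subsection{Elementary amenable groups}\label{ssea}

When no cuts are available, \S\ref{sstra} still fills cycles at the price of a small loss in the exponent. Say that $G$ is \textbf{$(k,\eps)$-acyclic} if the map
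\[
H_j(G,\ell^{q_0}X)\to H_j(G,\ell^qX)
\]
is zero whenever $j\leq k$, $1<q_0<q<\infty$ and $\frac1{q_0}-\frac1q\geq\eps$. Say that $G$ is \textbf{almost acyclic} if this holds for all $k$ and all $\eps>0$.

\begin{lem}\label{lacy}
\begin{itemize}
\item[(a)] If a normal subgroup of $G$ is $(k,\eps)$-acyclic, then $G$ is $(k,(k+1)\eps)$-acyclic.
\item[(b)] If every finite subset of $G$ lies in a $(k,\eps)$-acyclic subgroup, then $G$ is $(k,\eps)$-acyclic.
\item[(c)] Let $G$ be torsion-free and locally nilpotent, with a finitely generated subgroup of Hirsch length at least $\hl\geq1$. Then $G$ is $\big(k,(k+2)\sqrt{2/\hl}\big)$-acyclic.
\end{itemize}
\end{lem}
\begin{proof}
For any subgroup $\Gamma$, the $\Gamma$-set $\nn\times G$ is isomorphic to $\nn\times\Gamma$. So (a) follows from Lemma \ref{lss}, after dividing $[\frac1q,\frac1{q_0}]$ into $k+1$ equal parts. Assertion (b) holds because a cycle has a finite scale.

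For (c), one may assume by (b) that $G$ is finitely generated, of class exactly $c$. Its first $c$ lower central factors are infinite, so its growth degree satisfies $\gamma\geq c^2/2$. Also $\gamma\geq\hl$, and hence $\gamma\geq c\sqrt{\hl/2}$. For $\eps=(k+2)\sqrt{2/\hl}$, this gives $\gamma\eps\geq kc+2$. By Young's inequality,
\[
\||f|*\beta_r\|_q\leq|B_r|^{-\eps}\|f\|_{q_0}.
\]
So $\ell^{q_0}X\subset M_{kc+2}(G)$, and Lemma \ref{lnil} applies with $s=0$.
\end{proof}

The next lemma is a standard piece of structure theory. It uses the theorem of Mal'cev and Platonov: a virtually soluble subgroup of $GL_n(\mathbb C)$ has a triangularisable subgroup whose index is bounded in terms of $n$ (see \cite[Chapters 3 and 10]{We}). Recall that the Hirsch--Plotkin radical of a group is its largest locally nilpotent normal subgroup.

\begin{lem}\label{lbound}
Let $\Gamma$ be torsion-free and virtually soluble. Assume that the finitely generated subgroups of its Hirsch--Plotkin radical $\Pi$ have Hirsch length at most $\hl$. Then $\Gamma$ has a soluble subgroup whose index and derived length are bounded in terms of $\hl$.
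\end{lem}
\begin{proof}
The group $\Pi$ is nilpotent of class at most $\hl$, and its rational Mal'cev algebra has dimension at most $\hl$. So $\Gamma/Z$ embeds in $GL_{\hl}(\qq)$, where $Z$ is the centraliser of $\Pi$. By the theorem just quoted, it suffices to show that $Z$ is Abelian.

Let $Z_0$ be the largest soluble normal subgroup of $Z$. It has finite index in $Z$ and is normal in $\Gamma$. The subgroup $Z_0\cap\Pi$ is central in $Z$. If $Z_0\not\subset\Pi$, consider the last non-trivial derived term of $Z_0/(Z_0\cap\Pi)$. Its preimage is nilpotent, normal in $\Gamma$ and not contained in $\Pi$, which is impossible. So $Z_0$ is central in $Z$. By Schur's theorem $[Z,Z]$ is finite, hence trivial.
\end{proof}

\begin{prop}\label{pdich}
A torsion-free elementary amenable group is virtually soluble or almost acyclic.
\end{prop}
\begin{proof}
Let $\mathfrak X_0$ consist of the trivial group. Let $\mathfrak X_{\alpha+1}$ consist of the groups having a normal subgroup which is locally in $\mathfrak X_\alpha$, with a finitely generated virtually Abelian quotient. Take unions at limit ordinals. These classes are closed under subgroups, and they exhaust the elementary amenable groups \cite[\S 3]{KLM}.

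Argue by induction on $\alpha$. Both alternatives pass from a normal subgroup with virtually Abelian quotient to the whole group, the second one by Lemma \ref{lacy}(a). So it suffices to treat a torsion-free group $G$ which is locally in $\mathfrak X_\alpha$, assuming the result for $\mathfrak X_\alpha$.

Suppose that $G$ is not $(k,\eps)$-acyclic, for some $k$ and $\eps$. By Lemma \ref{lacy}(b), $G$ is an increasing union of finitely generated subgroups $\Gamma_i$, none of which is $(k,\eps)$-acyclic. By induction they are virtually soluble. By Lemma \ref{lacy}(a) and (c), they satisfy the hypothesis of Lemma \ref{lbound} for some $\hl$ depending only on $k$ and $\eps$.

Hence there are $m$ and $l$ such that each $\Gamma_i$ has a subgroup of index at most $m$ and derived length at most $l$. Each $\Gamma_i$ has finitely many such subgroups, and intersection maps those of $\Gamma_{i+1}$ to those of $\Gamma_i$. K\"onig's lemma gives a compatible sequence of them. Its union is a soluble subgroup of index at most $m$ in $G$.
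\end{proof}

\begin{teo}\label{tea}
Let $G$ be a torsion-free elementary amenable group and let $k\geq1$.
\begin{itemize}
\item[(a)] For $1<p<p_1<\infty$, the natural map $\Hb^k(G,\ell^pG)\to\Hb^k(G,\ell^{p_1}G)$ is zero.
\item[(b)] The set of $p\in\,]1,\infty[$ such that $\Hb^k(G,\ell^pG)\neq0$ is at most countable.
\end{itemize}
\end{teo}
\begin{proof}
If $G$ is non-trivial and virtually soluble, it has a non-trivial Abelian normal subgroup. When this subgroup has finite rank, $G$ has $\V$ by Theorem \ref{trank}. When it has infinite rank, $G$ is almost acyclic by Lemma \ref{lacy}. In view of Proposition \ref{pdich}, one may therefore assume that $G$ is almost acyclic.

Let $q_1<q$ be the conjugate of $p_1$. Every $\ell^{q_1}$-cycle is the boundary of an $\ell^q$-chain, so it is annihilated by every $\ell^p$-cocycle. By Lemma \ref{ldual}, this proves (a).

For each $p$ in the set considered in (b), choose an $\ell^p$-cocycle $\omega_p$ and an $\ell^q$-cycle $\eta_p$ with $\pg{\omega_p}{\eta_p}=1$. Let $F$ be a scale of $\eta_p$, and let $T$ be an integer bounding the $\ell^p$-norm of $\omega_p$ at scale $F$. Choose a finitely supported chain $\xi$ of scale $F$, with rational values, such that $\|\eta_p-\xi\|_q<1/(2T)$.

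There are countably many triples $(F,T,\xi)$. Suppose that $p<p_1$ give the same triple. Since $\|\cdot\|_q\leq\|\cdot\|_{q_1}$, one has $\|\eta_p-\eta_{p_1}\|_q<1/T$. Then $\pg{\omega_p}{\eta_{p_1}}\neq0$, which contradicts (a).
\end{proof}

\section{Questions}\label{sques}

The transport of \S\ref{sstra} needs finitely generated subgroups of $N$ with a large growth degree, so it gives nothing when $N$ is locally finite. This is why Theorem \ref{teo1} is restricted to global fields in positive characteristic.

\begin{ques}
Does every amenable subgroup of $GL_n(\mathbb F_2(x,y))$ have $\V$? Does every metabelian group?
\end{ques}

If a torsion-free elementary amenable group had a non-zero reduced class for some $p$, Theorem \ref{tea}(a) shows that this class could not be represented with any smaller exponent. It would also vanish for every larger exponent.

\begin{ques}
Is the exceptional set in Theorem \ref{tea}(b) empty for every $k\geq2$?
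\end{ques}

For $p=2$, any infinite amenable normal subgroup forces vanishing \cite{CG}. In Theorem \ref{trank}, amenability only serves to triangularise the action on $A$, so that finitely many half-spaces suffice.

\begin{ques}
Does every group with a normal subgroup isomorphic to $\zz^n$, $n\geq2$, have $\V$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Ba} H.~Bass, The degree of polynomial growth of finitely generated nilpotent groups, \emph{Proc. London Math. Soc.} 25 (1972).

\bibitem{BS} R.~Bieri and R.~Strebel, Valuations and finitely presented metabelian groups, \emph{Proc. London Math. Soc.} 41 (1980).

\bibitem{BR} M.~Bourdon and B.~R\'emy, Quasi-isometric invariance of continuous group $L^p$-cohomology, and first applications to vanishings, \emph{Ann. H. Lebesgue} 3 (2020), 1291--1326.

\bibitem{CG} J.~Cheeger and M.~Gromov, $L_2$-cohomology and group cohomology, \emph{Topology} 25 (1986).

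\bibitem{CT} Y.~Cornulier and R.~Tessera, On the vanishing of reduced 1-cohomology for Banach representations, \emph{Ann. Inst. Fourier} 70 (2020), 1951--2003.

\bibitem{GT} V.~Gol'dshtein and M.~Troyanov, The $L_{pq}$-cohomology of SOL, \emph{Ann. Fac. Sci. Toulouse} 7 (1998), 687--698.

\bibitem{Go1} A.~Gournay, Boundary values, random walks and $\ell^p$-cohomology in degree one, arXiv:1303.4091.

\bibitem{Go2} A.~Gournay, Cuts, flows and gradient conditions on harmonic functions, arXiv:2206.13275.

\bibitem{Gro} M.~Gromov, Asymptotic invariants of infinite groups, in \emph{Geometric group theory, Vol.~2}, London Math. Soc. Lecture Note Ser. 182, 1993.

\bibitem{Ka} E.~Kappos, $\ell^p$-cohomology for groups of type $FP_n$, arXiv:math/0511002.

\bibitem{Kr} P.~H.~Kropholler, On groups of type $(FP)_\infty$, \emph{J. Pure Appl. Algebra} 90 (1993).

\bibitem{KLM} P.~H.~Kropholler, P.~A.~Linnell and J.~A.~Moody, Applications of a new $K$-theoretic theorem to soluble group rings, \emph{Proc. Amer. Math. Soc.} 104 (1988).

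\bibitem{KMN} P.~H.~Kropholler, C.~Mart\'{\i}nez-P\'erez and B.~E.~A.~Nucinkis, Cohomological finiteness conditions for elementary amenable groups, \emph{J. Reine Angew. Math.} 637 (2009).

\bibitem{Pa} P.~Pansu, Cohomologie $L^p$, espaces homog\`enes et pincement, preprint, Orsay, 1999. See also Cohomologie $L^p$ et pincement, \emph{Comment. Math. Helv.} 83 (2008), 327--357.

\bibitem{PR} P.~Pansu and M.~Rumin, On the $\ell^{q,p}$ cohomology of Carnot groups, \emph{Ann. H. Lebesgue} 1 (2018), 267--295.

\bibitem{Sh} Y.~Shalom, Harmonic analysis, cohomology, and the large-scale geometry of amenable groups, \emph{Acta Math.} 192 (2004).

\bibitem{Te} R.~Tessera, Vanishing of the first reduced cohomology with values in an $L^p$-representation, \emph{Ann. Inst. Fourier} 59 (2009), 851--876.

\bibitem{Th} A.~Thom, Sublinear growth of 1-cocycles and uniform convexity, arXiv:2603.22049.

\bibitem{Ti} J.~Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972).

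\bibitem{We} B.~A.~F.~Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\end{thebibliography}

\end{document}
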